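\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Regularity in the intersection Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intersection measures $F_{k,q}$ of a convex body in $\R^n$ arise from the $q$th powers of the volumes of its sections by $k$-flats. Meng, Xi, Yang and Zhang introduced these measures, solved the associated Minkowski problem for $q>0$, and raised the question of regularity. We prove that if $q\geq\min\{1,\frac{2(n-1-k)}{n-1}\}$, then every solution with a positive $C^{l,\alpha}$ density has a $C^{l+2,\alpha}$ support function and positive curvature. For hyperplanes this covers all $q>0$. The main step is to bound the singular nonlocal weight in the equation, and we show that this bound holds for all bounded positive densities exactly in the stated range.
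\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the regularity of the solutions of the intersection Minkowski problem for $q\geq\min\{1,\frac{2(n-1-k)}{n-1}\}$. It also shows that the bound on which regularity rests fails for every smaller $q>0$.

We work in $\R^n$, $n\geq2$, with origin $o$, scalar product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^n$ and unit sphere $S^{n-1}$. Volume is denoted by $V(\cdot)$ and Hausdorff measure by $\HH^j$. The Grassmannian $G(n,k)$ carries the invariant probability measure $\sigma$, and $X|\xi$ is the orthogonal projection of $X$ to a subspace $\xi$. A convex body $K$ is a compact convex set with interior points, and $h_K$ is its support function. If $o\in{\rm int}\,K$, then $\|\cdot\|_K$ is the gauge and $K^*$ is the polar of $K$. The exterior unit normal $\nu_K(y)$ is unique at $\HH^{n-1}$ almost every $y\in\partial K$. Our general reference for convexity is Schneider \cite{Sch14}.

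The surface area measure of $K$ is $S(K,\omega)=\HH^{n-1}(\nu_K^{-1}(\omega))$ for Borel sets $\omega\subset S^{n-1}$, and the classical Minkowski problem is to recover $K$ from it. When $S(K,\cdot)$ has a smooth positive density, the body is smooth, by the work of Nirenberg \cite{Nir53}, Cheng, Yau \cite{ChY76} and Pogorelov \cite{Pog78}. Caffarelli \cite{Caf90a,Caf90b,Caf91} showed that a density between two positive constants already forces strict convexity and a $C^{1,\beta}$ boundary, and that H\"older densities give $C^{2,\alpha}$ solutions.

Lutwak, Xi, Yang, Zhang \cite{LXYZ24} brought integral geometry into this circle of problems through their chord measures. Meng, Xi, Yang, Zhang \cite{MXYZ26} then replaced lines by flats of any dimension. For $1\leq k\leq n-1$ and $q>0$, put
$$
v(y,\xi)=\HH^k(K\cap(y+\xi)),\qquad
M_K(y)=\int_{G(n,k)}v(y,\xi)^{q-1}\,d\sigma(\xi),
$$
where $y\in K$, $0^0=1$, and $0^{q-1}=\infty$ if $q<1$. We call $M_K$ the weight of $K$. The \emph{intersection measure} is
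\begin{equation}\label{Fdef}
F_{k,q}(K,\omega)=q\int_{\nu_K^{-1}(\omega)}M_K\,d\HH^{n-1}.
\end{equation}
It is translation invariant, and it is the first variation of the integral of $\HH^k(K\cap A)^q$ over all $k$-flats $A$. The case $q=1$ gives $S(K,\cdot)$, the case $k=1$ gives the chord measures, and the case $q=n+1$ is affine covariant. For smooth positively curved $K$, the limit $q\to0^+$ is a multiple of the area measure of order $n-1-k$.

If the prescribed measure has density $f$, then the intersection Minkowski problem is the nonlocal Monge--Amp\`ere equation
\begin{equation}\label{MA}
q\,M_K(Dh_K)\,\det(\nabla^2h_K+h_K\,{\rm Id})=f\quad\mbox{on }S^{n-1}.
\end{equation}
Here $D$ is the Euclidean derivative and $\nabla$ is the spherical one. The earlier results closest to ours are the following.
\begin{itemize}
\item For every $q>0$, a non-zero finite Borel measure on $S^{n-1}$ is an intersection measure if and only if its centroid is $o$ and it is not concentrated on a closed hemisphere. This is due to \cite{LXYZ24} for $k=1$, and is Theorem~1.2 of \cite{MXYZ26} in general.
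\item For $k=1$ and certain ranges of $q>1$, Hu, Huang, Lu \cite{HHL} and Hu, Huang, Lu, Wang \cite{HHLW} constructed smooth solutions of the logarithmic and $L_p$ variants by curvature flows. They rely on the boundary regularity of Riesz potentials.
\end{itemize}
The regularity of the solutions of \eqref{MA} is posed as a problem in \cite{MXYZ26}, just after equation (1.8) there. We know of no earlier result on it for $k\geq2$ and $q\neq1$.

The main difficulty occurs for $q<1$. Then the flats that almost touch $K$ make $M_K$ singular, and $M_K$ is unbounded near the edges of a polytope. Caffarelli's theory becomes available only after a bound on $M_K$ has been extracted from the equation itself. The critical exponent for this turns out to be
$$
q_*=\min\left\{1,\frac{2(n-1-k)}{n-1}\right\}.
$$

\begin{theorem}\label{main}
Let $1\leq k\leq n-1$ and $q>0$ with $q\geq q_*$. Let $K\subset\R^n$ be a convex body such that $dF_{k,q}(K,\cdot)=f\,d\HH^{n-1}$, where $0<c_1\leq f\leq c_2$.
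\begin{description}
\item[(i)] Both $M_K|_{\partial K}$ and the density of $S(K,\cdot)$ lie between positive constants. The body $K$ is strictly convex, and $\partial K$ and $h_K|_{S^{n-1}}$ are $C^{1,\beta}$ for some $\beta>0$.
\item[(ii)] If $f$ is continuous, then $h_K\in C^{1,\alpha}(S^{n-1})$ for all $\alpha\in(0,1)$.
\item[(iii)] If $f\in C^{l,\alpha}(S^{n-1})$ for an integer $l\geq0$ and $\alpha\in(0,1)$, then $h_K\in C^{l+2,\alpha}(S^{n-1})$, and $\partial K$ is $C^{l+2,\alpha}$ with positive Gauss curvature.
\end{description}
\end{theorem}

The theorem applies to every solution, without any symmetry or extremality assumption. It covers all $k$ if $q\geq1$, in particular the affine case $q=n+1$. It covers all $q>0$ if $k=n-1$. For $k=n-2$ and $n\geq3$ the condition is $q\geq\frac2{n-1}$. Combining it with the existence theorem above, we obtain classical solutions.

\begin{coro}
If $q>0$, $q\geq q_*$, and $f\in C^\infty(S^{n-1})$ is positive with $\int_{S^{n-1}}uf(u)\,d\HH^{n-1}(u)=o$, then \eqref{MA} is satisfied by a convex body whose boundary is $C^\infty$ and has positive Gauss curvature.
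\end{coro}

\noindent{\bf Remark.} Theorem~\ref{main} also applies to the $L_p$ equations $h_K^{1-p}dF_{k,q}(K,\cdot)=f\,d\HH^{n-1}$, $p\in\R$, provided $o\in{\rm int}\,K$. Indeed, one uses it repeatedly with the density $h_K^{p-1}f$.

\medskip

Next we show that the range of $q$ in Theorem~\ref{main} is optimal.

\begin{theorem}\label{example}
Let $1\leq k\leq n-1$, $0<q<q_*$ and $0<\beta<1-q$. There is a convex body $K\subset\R^n$ with $C^{1,\beta}$ boundary and $o\in\partial K$ that has the following properties.
\begin{description}
\item[(i)] $F_{k,q}(K,\cdot)$ has a density between two positive constants.
\item[(ii)] $\partial K\setminus\{o\}$ is $C^\infty$ with positive Gauss curvature, and both the Gauss curvature and $M_K(y)$ tend to infinity as $y\in\partial K$ tends to $o$.
\end{description}
\end{theorem}

Thus a bounded positive density of $F_{k,q}(K,\cdot)$ forces a bounded positive density of $S(K,\cdot)$ \emph{if and only if} $q\geq q_*$. For $q<q_*$ we still have a criterion for regularity, and Theorem~\ref{example} shows that its H\"older exponent cannot be lowered.

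\begin{theorem}\label{criterion}
Let $1\leq k\leq n-1$ and $0<q<1$. Assume that $F_{k,q}(K,\cdot)$ has a density $f$ between two positive constants, and that $\partial K$ is $C^{1,\beta}$ for some $\beta\in(1-q,1]$. Then all conclusions of Theorem~\ref{main} hold.
\end{theorem}

We do not claim that the density in Theorem~\ref{example} is continuous. We leave open whether a smooth positive density forces smoothness when $q<q_*$.

To bound $M_K$, we select at each depth a Macbeath region whose polar has maximal volume, and test the equation on the corresponding set of normals. Maximality confines the almost tangent flats to a small subset of $G(n,k)$. The remaining flats are controlled by the larger depths.

Section~2 contains the facts on Macbeath regions, and Section~3 the estimates for sections. The weight is bounded in Section~4. Theorems~\ref{main} and \ref{criterion} are proved in Section~5, and Theorem~\ref{example} in Section~6.

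\section{On the Macbeath regions}\label{secMac}

After a translation, we assume in Sections~2--5 that
$$
rB^n\subset K\subset RB^n,\qquad 0<r<R.
$$
We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$, and $X\approx Y$ if also $Y\lesssim X$. In Sections~2--4 these constants depend only on $n,k,q,r,R$ and $c_1$. Later they may depend on $K$.

For $y\in K$ and $0<s\leq1$, let
$$
\Omega_s(y)=\{x\in\R^n:\ y+x,\ y-x\in(1+s)K\}.
$$
This is the Macbeath region of $(1+s)K$ at $y$, translated to the origin (see Macbeath \cite{Mac52} and B\'ar\'any, Larman \cite{BaL88}). Convexity gives
\begin{equation}\label{Omega}
srB^n\subset\Omega_s(y)\subset2RB^n,\qquad \Omega_{s/2}(y)\subset\Omega_s(y)\subset2\,\Omega_{s/2}(y).
\end{equation}
The support function of $(1+s)K-y$ is
\begin{equation}\label{gdef}
g_{s,y}(w)=(1+s)h_K(w)-\langle y,w\rangle\geq s\,h_K(w)\geq s\langle y,w\rangle .
\end{equation}
We set
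$$
Q_s(y)=\{w:\ g_{s,y}(w)\leq1\},\qquad P_s(y)=\Omega_s(y)^*={\rm conv}\big(Q_s(y)\cup-Q_s(y)\big),
$$
and
$$
D_s(y)=\max_{x\in\Omega_s(y)}\|x\|,\qquad \phi(s)=\max_{y\in K}V(P_s(y)).
$$
It follows from \eqref{Omega} that
\begin{equation}\label{Pbounds}
\tfrac1{2R}\,B^n\subset\tfrac1{D_s(y)}\,B^n\subset P_s(y)\subset\tfrac1{sr}\,B^n,\qquad \phi(s/2)\leq2^n\phi(s).
\end{equation}

\begin{lemma}\label{cone}
Let $P,P'$ be $o$-symmetric convex bodies with $P\subset\mu P'$, $\mu>0$. If $x\in P^*$ and $w\in P'$, then
$$
\langle x,w\rangle\,V(P)\leq2n\mu^{n-1}V(P').
$$
\end{lemma}
\begin{proof}
We may assume that $\langle x,w\rangle>0$. The body $P$ lies in the slab $|\langle x,\cdot\rangle|\leq1$, and its largest section orthogonal to $x$ is the central one. Hence $V(P)\leq\frac2{\|x\|}\HH^{n-1}(P\cap x^\bot)$. On the other hand, $P'$ contains the cone with base $\mu^{-1}(P\cap x^\bot)$ and apex $w$, whose height is $\langle x,w\rangle/\|x\|$.
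\end{proof}

The next lemma says that an almost extremal region shrinks by a definite factor when $s$ is halved. It is in the spirit of the localization argument of Caffarelli \cite{Caf90a}, but it involves no equation. We need it for the endpoint $q=q_*$.

\begin{lemma}\label{shrink}
If $y\in K$ and $0<s\leq\frac12$, then
$$
\frac{V(P_s(y))}{\phi(s)}\,D_s(y)\leq2n3^{n-1}\big(D_{2s}(y)-D_s(y)\big).
$$
\end{lemma}
\begin{proof}
Choose $x\in\Omega_s(y)$ with $\|x\|=D_s(y)$, and let $\tau>0$ satisfy $(1+\tau)D_s(y)>D_{2s}(y)$. It suffices to prove that
\begin{equation}\label{tau}
V(P_s(y))\leq2n3^{n-1}\tau\,\phi(s).
\end{equation}
We have $(1+\tau)x\notin\Omega_{2s}(y)$. After possibly replacing $x$ by $-x$, there is a $w$ with
$$
h_K(w)=1,\qquad \langle y+(1+\tau)x,w\rangle>1+2s.
$$
As $\langle y+x,w\rangle\leq1+s$, the number $t=\tau\langle x,w\rangle$ exceeds $s$. The point $y'=(y+x)/(1+s)$ lies in $K$, and
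$$
g_{s,y'}(w)\leq1+s-\frac{1+2s-t}{1+s}=\frac{s^2+t}{1+s}\leq t.
$$
Therefore $w/t\in P_s(y')$, while $\langle x,w/t\rangle=1/\tau$.

If $z\in Q_s(y)$, then $|\langle x,z\rangle|\leq1$, and $s\langle y,z\rangle\leq1$ by \eqref{gdef}. Thus
$$
g_{s,y'}(z)=g_{s,y}(z)+\frac{s\langle y,z\rangle-\langle x,z\rangle}{1+s}\leq3.
$$
This shows that $P_s(y)\subset3P_s(y')$. Now Lemma~\ref{cone} and $V(P_s(y'))\leq\phi(s)$ yield \eqref{tau}.
\end{proof}

We now construct the set of normals on which the equation will be tested.

\begin{lemma}\label{extremal}
For every $s\in(0,1]$, there are a Borel set $\omega\subset S^{n-1}$ and an $o$-symmetric convex body $P\supset\frac1{2R}B^n$ such that, with $\Sigma=\nu_K^{-1}(\omega)$,
\begin{description}
\item[(i)] $\HH^{n-1}(\omega)\gtrsim s^n\phi(s)$;
\item[(ii)] $\HH^{n-1}(\Sigma)\lesssim(s\phi(s))^{-1}$;
\item[(iii)] $V(P)\lesssim\phi(s)$, and $P_s(y)\subset P$ for every $y\in\Sigma$.
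\end{description}
\end{lemma}
\begin{proof}
Let $y_0\in K$ be such that $P_0=P_s(y_0)$ has volume $\phi(s)$, and let $Q=Q_s(y_0)$. By John's theorem, $w_0+E\subset Q\subset w_0+nE$ for a point $w_0$ and an $o$-symmetric ellipsoid $E$. Since $o\in Q$, we have $Q\subset2nE$, and hence
$$
E\subset P_0\subset2nE,\qquad V(E)\approx\phi(s).
$$
Let $\omega$ be the radial projection of $(w_0+\frac12E)\setminus\{o\}$ to $S^{n-1}$. As $w_0+\frac12E\subset\frac1{sr}B^n$, we have $2^{-n}V(E)\leq\frac1n(sr)^{-n}\HH^{n-1}(\omega)$, which is (i).

Let $y\in\Sigma$ and $x=(1+s)y-y_0$. There is a $w\in w_0+\frac12E$ with $\langle y,w\rangle=h_K(w)$, and so $\langle x,w\rangle=g_{s,y_0}(w)\geq0$. For $e\in\frac12E$ we have $w+e\in Q$, and therefore
$$
\langle x,e\rangle\leq\langle x,w+e\rangle\leq g_{s,y_0}(w+e)\leq1.
$$
Thus $x\in2E^*$. It follows that $\Sigma$ lies on the boundary of the intersection of $K$ with the ellipsoid $(y_0+2E^*)/(1+s)$. Surface area is monotone on convex bodies, and $E^*\supset\Omega_s(y_0)\supset srB^n$. Consequently,
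$$
\HH^{n-1}(\Sigma)\leq\HH^{n-1}(\partial(2E^*))\leq\frac{nV(2E^*)}{2sr}\lesssim\frac1{s\phi(s)},
$$
proving (ii).

For the same $y$ and $x$, and for any $z\in Q\subset2nE$, we deduce from \eqref{gdef} that
$$
g_{s,y}(z)=g_{s,y_0}(z)+s\langle y,z\rangle-\langle x,z\rangle\leq4n+2.
$$
Hence $P_0\subset(4n+2)P_s(y)$. The choice of $y_0$ ensures that $V(P_s(y))\leq V(P_0)$. By Lemma~\ref{cone}, $P_s(y)$ is therefore contained in $P=2n(4n+2)^{n-1}P_0$, and (iii) follows.
\end{proof}

\section{On the sections by $k$-flats}

From now on we write
$$
m=n-1-k.
$$
By Brunn's theorem, $v(\cdot,\xi)^{1/k}$ is concave on $K+\xi$. For $y\in K$ and $\xi\in G(n,k)$, the \emph{depth} of the flat $y+\xi$ is
$$
d(y,\xi)=1-\min_{z\in y+\xi}\|z\|_K\in[0,1].
$$
Separating $y+\xi$ from the corresponding dilate of $K$, we find a vector
\begin{equation}\label{dualdepth}
w\in\xi^\bot\quad\mbox{with}\quad h_K(w)=1,\quad\langle y,w\rangle=1-d(y,\xi),\quad\|w\|\geq1/R.
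\end{equation}

For an $o$-symmetric convex body $P$, let $\GG(P,s)$ be the set of those $\xi\in G(n,k)$ for which $P\cap\xi^\bot$ contains a point of norm at least $1/(2Rs)$.

\begin{lemma}\label{flats}
Let $0<s\leq1$.
\begin{description}
\item[(i)] If $y\in K$ and $d(y,\xi)\leq s$, then $\xi\in\GG(P_s(y),s)$.
\item[(ii)] If $P\supset\varrho B^n$, $\varrho>0$, then $\sigma(\GG(P,s))\lesssim s^{k+1}\varrho^{-m}V(P)$.
\end{description}
In particular,
\begin{equation}\label{shallow}
\sigma\{\xi:\ d(y,\xi)\leq s\}\lesssim s^{k+1}D_s(y)^mV(P_s(y)).
\end{equation}
\end{lemma}
\begin{proof}
The vector in \eqref{dualdepth} satisfies $g_{s,y}(w)\leq2s$. Thus $w/(2s)\in P_s(y)\cap\xi^\bot$, which gives (i).

For (ii), let $z\in P\cap\xi^\bot$ with $\|z\|\geq1/(2Rs)$. The $(m+1)$-dimensional body $P\cap\xi^\bot$ contains the cone with apex $z$ and base $\varrho B^n\cap\xi^\bot\cap z^\bot$. Integrating over the half of this cone next to the apex, we get
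$$
\int_{P\cap\xi^\bot}\|x\|^k\,d\HH^{m+1}(x)\gtrsim s^{-k-1}\varrho^m.
$$
Since $k+m+1=n$, polar coordinates show that the mean of the left side over $G(n,k)$ is $V(P)$ times a constant depending on $n$ and $k$. Markov's inequality yields (ii). Finally, \eqref{shallow} follows from (i), (ii) and \eqref{Pbounds}.
\end{proof}

\begin{lemma}\label{sectionlow}
If $y\in K$, $0<s\leq\frac12$ and $s<d(y,\xi)\leq2s$, then $v(y,\xi)\gtrsim(s\phi(s))^{-1}$.
\end{lemma}
\begin{proof}
Take $z\in y+\xi$ with $\|z\|_K=1-d(y,\xi)$. Then $(1+s)z\in K$, and we consider $\Omega=\Omega_s((1+s)z)$. As $z+\frac1{1+s}\Omega\subset K$, we have
$$
v(y,\xi)\geq2^{-k}\HH^k(\Omega\cap\xi).
$$
For $x\in\Omega$ and the vector $w$ in \eqref{dualdepth}, we have $|\langle x,w\rangle|\leq(1+s)d(y,\xi)\leq4s$. Together with $\Omega\subset2RB^n$, this gives $\HH^{n-k}(\Omega|\xi^\bot)\lesssim s$. The central section of $\Omega$ is the largest one parallel to $\xi$, and hence
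$$
V(\Omega)\leq\HH^k(\Omega\cap\xi)\,\HH^{n-k}(\Omega|\xi^\bot)\lesssim s\,v(y,\xi).
$$
John's theorem implies $V(\Omega)\gtrsim V(\Omega^*)^{-1}\geq\phi(s)^{-1}$, completing the proof.
\end{proof}

For very shallow flats, we fix the direction and integrate over the boundary instead.

\begin{lemma}\label{distribution}
Let $\xi\in G(n,k)$ and $\varepsilon>0$. Then
\begin{equation}\label{distr}
\HH^{n-1}\{y\in\partial K:\ v(y,\xi)<\varepsilon\}\lesssim\varepsilon.
\end{equation}
Moreover, if $0<q<1$ and $\Sigma\subset\partial K$ is measurable with $\HH^{n-1}(\Sigma)\leq\varepsilon$, then
\begin{equation}\label{rearr}
\int_\Sigma v(y,\xi)^{q-1}\,d\HH^{n-1}(y)\lesssim\varepsilon^q.
\end{equation}
\end{lemma}
\begin{proof}
Write $v(x)=\HH^k(K\cap(x+\xi))$ for all $x\in\R^n$, and let $v_\varepsilon=\min\{v,\varepsilon\}$. Since $v(o)\gtrsim1$, we may assume in \eqref{distr} that $\varepsilon\leq v(o)$. Then $\{v\geq\varepsilon\}$ is a closed convex set containing $o$. Hence the sets
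$$
A_t=\{y\in\partial K:\ v(ty)<\varepsilon\},\qquad0<t<1,
$$
increase to the set in \eqref{distr} as $t\to1^-$. For the same reason, the shell $\{\tau y:\ y\in A_t,\ t<\tau\leq1\}$ lies in $(K\setminus tK)\cap\{v<\varepsilon\}$. The volume of this shell is at least $\frac rn(1-t^n)\HH^{n-1}(A_t)$.

The fibre of $K\setminus tK$ over $x\in\xi^\bot$ has measure $v(x)-t^kv(x/t)$. If $v(x)<\varepsilon$, this is at most $v_\varepsilon(x)-t^kv_\varepsilon(x/t)$, and the latter expression is non-negative for all $x$. Therefore
$$
\frac rn(1-t^n)\HH^{n-1}(A_t)\leq\int_{\xi^\bot}\big(v_\varepsilon(x)-t^kv_\varepsilon(x/t)\big)\,dx
=(1-t^n)\int_{\xi^\bot}v_\varepsilon\leq(1-t^n)\,\varepsilon\,\HH^{n-k}(K|\xi^\bot).
$$
This proves \eqref{distr}. In particular, $v>0$ almost everywhere on $\partial K$.

For \eqref{rearr}, the part of $\Sigma$ where $v\geq\varepsilon$ contributes at most $\varepsilon^q$. By \eqref{distr}, the part where $2^{-i-1}\varepsilon\leq v<2^{-i}\varepsilon$ contributes $\lesssim2^{-iq}\varepsilon^q$, and we sum over $i\geq0$.
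\end{proof}

Lastly, we record what happens at a regular boundary point $y$. Let $\theta(y,\xi)=\|\nu_K(y)|\xi\|$. Since $\theta^2$ has the beta distribution with parameters $\frac k2$ and $\frac{n-k}2$, we have
\begin{equation}\label{angle}
\sigma\{\xi:\ \theta(y,\xi)\leq t\}\lesssim t^k\qquad\mbox{for }t>0.
\end{equation}

\begin{lemma}\label{sector}
Let $y\in\partial K$ have the unique exterior unit normal $\nu$. Let $\psi$ be a non-decreasing function on $[0,t_0]$ such that
\begin{equation}\label{psi}
y+x\in K\quad\mbox{whenever}\quad\|x\|\leq t_0\ \mbox{ and }\ -\langle x,\nu\rangle\geq\|x\|\psi(\|x\|).
\end{equation}
If $\theta=\theta(y,\xi)>0$, and $0<t\leq t_0/2$ satisfies $\psi(2t)\leq\theta/4$, then $v(y,\xi)\gtrsim t^k$. In addition, $K$ contains a ball of radius $\theta t/4$ whose centre lies in $y+\xi$.
\end{lemma}
\begin{proof}
Let $e=-(\nu|\xi)/\theta$, so that $-\langle x,\nu\rangle=\theta\langle x,e\rangle$ for $x\in\xi$. The two inequalities in \eqref{psi} hold for every $x\in\xi$ with $\|x\|\leq t$ and $\langle x,e\rangle\geq\|x\|/2$. This gives the first claim. If $x\in\R^n$ and $\|x-te\|\leq\theta t/4$, then $\|x\|\leq2t$ and $-\langle x,\nu\rangle\geq\frac34\theta t$. Thus \eqref{psi} applies again.
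\end{proof}

If $\partial K$ is $C^{1,\beta}$, $0<\beta\leq1$, then \eqref{psi} holds uniformly in $y$ with $\psi(t)=Ct^\beta$. In this case Lemma~\ref{sector} gives
\begin{equation}\label{C1beta}
v(y,\xi)\gtrsim\theta(y,\xi)^{k/\beta},\qquad d(y,\xi)\gtrsim\theta(y,\xi)^{1+1/\beta}\qquad\mbox{for }y\in\partial K.
\end{equation}

\section{The bound on the weight for $q_*\leq q<1$}

For $0<q<1$, the condition $q\geq q_*$ means that
$$
\delta=\frac{(n-1)q}2-m\geq0.
$$
Let $s_j=2^{-j}$ for $j\geq0$. The following statement needs only the lower bound on the measure.

\begin{theorem}\label{bounded}
Let $0<q<1$ with $\delta\geq0$, and assume that $F_{k,q}(K,\omega)\geq c_1\HH^{n-1}(\omega)$ for all Borel sets $\omega\subset S^{n-1}$, where $c_1>0$. Then $M_K\lesssim1$ on $K$. Moreover, for $y\in K$ and $J\geq0$,
\begin{equation}\label{tailD}
\int_{\{d(y,\xi)\leq s_J\}}v(y,\xi)^{q-1}\,d\sigma(\xi)\lesssim\sum_{j\geq J}s_j^\delta D_{s_j}(y)^m.
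\end{equation}
\end{theorem}
\begin{proof}
We set
$$
N_j=s_j^{\frac{n+1}2}\phi(s_j),\qquad N_J^*=\max_{0\leq j\leq J}N_j,\qquad
\varepsilon_j(y)=\frac{V(P_{s_j}(y))}{\phi(s_j)}\leq1.
$$
Since $k-\frac{(2-q)(n-1)}2=\delta$, we have
\begin{equation}\label{exponent}
s_j^{k+2-q}\phi(s_j)^{2-q}=s_j^\delta N_j^{2-q}.
\end{equation}
The heart of the proof is to show that the numbers $N_j$ are bounded.

\smallskip
\noindent{\em Step 1. Deep flats.} Let $y\in K$. We apply \eqref{shallow} with $s=s_j$ and Lemma~\ref{sectionlow} with $s=s_{j+1}$. In view of \eqref{Pbounds} and \eqref{exponent}, they give
\begin{equation}\label{layer}
\begin{aligned}
\int_{\{s_{j+1}<d(y,\xi)\leq s_j\}}v(y,\xi)^{q-1}\,d\sigma(\xi)
&\lesssim s_j^{k+1}D_{s_j}(y)^mV(P_{s_j}(y))\,\big(s_j\phi(s_j)\big)^{1-q}\\
&=N_j^{2-q}\,s_j^\delta\,\varepsilon_j(y)D_{s_j}(y)^m.
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{telescope}
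\sum_{j\geq0}s_j^\delta\,\varepsilon_j(y)D_{s_j}(y)^m\lesssim1.
\end{equation}
If $\delta>0$, this follows from $D_s(y)\leq2R$. If $\delta=0$, then $m\geq1$. In that case Lemma~\ref{shrink} bounds the $j$th term, $j\geq1$, by a constant times $D_{s_{j-1}}(y)-D_{s_j}(y)$, and the sum telescopes. Combining \eqref{layer} and \eqref{telescope}, we obtain
\begin{equation}\label{deep}
\int_{\{d(y,\xi)>s_J\}}v(y,\xi)^{q-1}\,d\sigma(\xi)\lesssim(N_J^*)^{2-q}\qquad\mbox{for }y\in K.
\end{equation}

\smallskip
\noindent{\em Step 2. Shallow flats.} Fix $J$, write $s=s_J$, and take $\omega$, $\Sigma$ and $P$ from Lemma~\ref{extremal}. If $y\in\Sigma$ and $d(y,\xi)\leq s$, then Lemma~\ref{flats} (i) and Lemma~\ref{extremal} (iii) show that $\xi\in\GG(P,s)$. This set does not depend on $y$, and by Lemma~\ref{flats} (ii),
$$
\sigma(\GG(P,s))\lesssim s^{k+1}\phi(s).
$$
We exchange the order of integration, and use \eqref{rearr} and Lemma~\ref{extremal} (ii) for each $\xi\in\GG(P,s)$. This yields
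\begin{equation}\label{near}
\int_\Sigma\int_{\{d(y,\xi)\leq s\}}v(y,\xi)^{q-1}\,d\sigma(\xi)\,d\HH^{n-1}(y)\lesssim s^{k+1}\phi(s)\,\big(s\phi(s)\big)^{-q}.
\end{equation}

\smallskip
\noindent{\em Step 3. The equation.} It follows from Lemma~\ref{extremal} (i) and (ii), the hypothesis, \eqref{Fdef}, \eqref{deep} and \eqref{near} that
$$
s^n\phi(s)\lesssim F_{k,q}(K,\omega)=q\int_\Sigma M_K\,d\HH^{n-1}\lesssim
s^{k+1}\phi(s)\big(s\phi(s)\big)^{-q}+\frac{(N_J^*)^{2-q}}{s\phi(s)}.
$$
After multiplying by $s\phi(s)$ and using \eqref{exponent}, this reads
$$
N_J^2\lesssim s^\delta N_J^{2-q}+(N_J^*)^{2-q}\lesssim(N_J^*)^{2-q}.
$$
The constant is independent of $J$, and $N_J^*$ is non-decreasing. Hence $(N_J^*)^2\lesssim(N_J^*)^{2-q}$. As $N_J^*$ is finite and $q>0$, we conclude that $N_J^*\lesssim1$.

\smallskip
\noindent{\em Step 4. Conclusion.} Now \eqref{shallow} gives
$$
\sigma\{\xi:\ d(y,\xi)\leq s_j\}\lesssim s_j^{k-\frac{n-1}2}.
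$$
The exponent is positive because $m\leq\frac{(n-1)q}2<\frac{n-1}2$. Thus the flats through $y$ of depth zero form a null set. Letting $J\to\infty$ in \eqref{deep}, we get $M_K(y)\lesssim1$. Summing \eqref{layer} over $j\geq J$ gives \eqref{tailD}.
\end{proof}

\section{The regularity of the solution}

For non-integer $t>0$, we write $C^t$ for the H\"older class $C^{\lfloor t\rfloor,t-\lfloor t\rfloor}$, and $\|\cdot\|_t$ for its norm. We use the regularity theory of the classical Minkowski problem in the following form.

\begin{theorem}[Caffarelli]\label{Caff}
Let $K$ be a convex body with $dS(K,\cdot)=g\,d\HH^{n-1}$, where $g$ lies between two positive constants.
\begin{description}
\item[(i)] $K$ is strictly convex, and $\partial K$ and $h_K|_{S^{n-1}}$ are $C^{1,\beta}$ for some $\beta\in(0,1)$.
\item[(ii)] If $g$ is continuous, then $h_K\in C^{1,\alpha}(S^{n-1})$ for all $\alpha\in(0,1)$.
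\item[(iii)] If $g\in C^t$ for a non-integer $t>0$, then $h_K|_{S^{n-1}}$ and $\partial K$ are $C^{t+2}$, and the Gauss curvature is positive.
\end{description}
\end{theorem}

The results are from \cite{Caf90a,Caf90b,Caf91}. For their transfer to the sphere, see B\"or\"oczky, Fodor \cite[Theorem~1.5]{BoF19} with $p=1$, $q=n$ and $Q=B^n$. The exponent in (i) comes from \cite{Caf91}, applied to local graphs of $\partial K$ and to the restrictions of $h_K$ to the tangent hyperplanes of the sphere. The case $t>1$ of (iii) follows from the case $t<1$ by Schauder theory \cite{GiT01}.

Two further properties of the weight are needed. Both hold for any $q>0$ and do not involve the equation.

\begin{lemma}\label{Holder}
Assume that there is a $\kappa>0$ such that
\begin{equation}\label{tail}
\int_{\{d(y,\xi)\leq s\}}v(y,\xi)^{q-1}\,d\sigma(\xi)\lesssim s^\kappa\qquad\mbox{for }y\in\partial K\mbox{ and }0<s\leq1.
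\end{equation}
Then $M_K$ is bounded and H\"older continuous on $\partial K$.
\end{lemma}
\begin{proof}
Boundedness is the case $s=1$. Let $y,y'\in\partial K$ be distinct and close to each other, and put $s=\|y-y'\|^{1/2}$ and $t=2s/r$. We may assume that $s,t\leq\frac12$. Then
$$
|d(y,\xi)-d(y',\xi)|\leq\|y-y'\|/r\leq s/2.
$$
By \eqref{tail}, the $\xi$ with $d(y,\xi)\leq s$ contribute $\lesssim s^\kappa$ to both $M_K(y)$ and $M_K(y')$.

If $d(y,\xi)>s$, then both depths are at least $s/2=\|y-y'\|/(rt)$. Thus the points $y+(y'-y)/t$ and $y'+(y-y')/t$ lie in $K+\xi$. The concavity of $v^{1/k}$ gives
$$
(1-t)^k\leq\frac{v(y',\xi)}{v(y,\xi)}\leq(1-t)^{-k}.
$$
Therefore $|M_K(y)-M_K(y')|\lesssim s^\kappa+tM_K(y)\lesssim s^\kappa+s$.
\end{proof}

\begin{lemma}\label{gain}
Let $t>0$ and $0<\varepsilon<\min\{1,kq\}$, where neither $t$ nor $t+\varepsilon$ is an integer. If $\partial K$ is $C^{t+2}$ with positive Gauss curvature, then $M_K\in C^{t+\varepsilon}(\partial K)$.
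\end{lemma}
\begin{proof}
Let $G$ be a smooth convex function that vanishes on $[0,\frac12]$ and has $G',G''>0$ on $(\frac12,\infty)$. Then $\Gamma(x)=G(\|x\|_K)-G(1)$ is a convex $C^{t+2}$ defining function of $K$, and $D^2\Gamma$ is positive definite near $\partial K$.

All norms below are taken on a small closed coordinate ball $U\subset\partial K$. Choose a $C^{t+1}$ field of orthogonal maps $O_y$, $y\in U$, with $O_ye_n=-\nu_K(y)$. For $w\in S^{n-1}$ and $\rho\in\R$, consider
$$
H(y,w,\rho)=\int_0^1\langle D\Gamma(y+\tau\rho\,O_yw),O_yw\rangle\,d\tau.
$$
This function is $C^{t+1}$, it equals $\Gamma(y+\rho\,O_yw)/\rho$ for $\rho\neq0$, and
$$
\partial_\rho H=\int_0^1\tau\,D^2\Gamma(y+\tau\rho\,O_yw)[O_yw,O_yw]\,d\tau>0.
$$
For large $|\rho|$, it has the sign of $\rho$. Hence $H(y,w,\cdot)$ has a unique zero $\rho_w(y)$. The implicit function theorem and compactness give $\|\rho_w\|_{t+1}\lesssim1$, uniformly in $w$.

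If $w_n=\langle w,e_n\rangle>0$, then $\rho_w(y)$ is the length of the chord of $K$ starting at $y$ in direction $O_yw$. By Taylor's formula, $b_w=\rho_w/w_n$ satisfies
$$
b_w(y)=\|D\Gamma(y)\|\left(\int_0^1(1-\tau)\,D^2\Gamma(y+\tau\rho_w(y)O_yw)[O_yw,O_yw]\,d\tau\right)^{-1}.
$$
The last integral is positive and continuous on the compact set $U\times S^{n-1}$. The two expressions for $b_w$ therefore give
\begin{equation}\label{bw}
b_w\approx1,\qquad\|b_w\|_t\lesssim1,\qquad\|b_w\|_{t+1}\lesssim1/w_n.
\end{equation}

We use two standard facts about H\"older norms (see H\"ormander \cite[Appendix~A]{Hor76}). If $g\approx1$ and $p\in\R$ is fixed, then $\|g^p\|_\tau\lesssim\|g\|_\tau$ for $\tau=t,t+1$. Moreover, $\|g\|_{t+\varepsilon}\lesssim\|g\|_t^{1-\varepsilon}\|g\|_{t+1}^\varepsilon$ for any $g\in C^{t+1}$.

Let $\xi\in G(n,k)$ with $\theta=\|e_n|\xi\|>0$, and let $e=(e_n|\xi)/\theta$. Then $w_n=\theta\langle w,e\rangle$ for $w\in\xi$. In polar coordinates around $y$, we have $v(y,O_y\xi)=\theta^kW_\xi(y)$, where
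$$
W_\xi(y)=\frac1k\int_{\{w\in S^{n-1}\cap\xi:\ \langle w,e\rangle>0\}}\langle w,e\rangle^k\,b_w(y)^k\,d\HH^{k-1}(w).
$$
As $k\geq1$, we deduce from \eqref{bw} that $W_\xi\approx1$, $\|W_\xi\|_t\lesssim1$ and $\|W_\xi\|_{t+1}\lesssim1/\theta$. Consequently, $\|W_\xi^{q-1}\|_{t+\varepsilon}\lesssim\theta^{-\varepsilon}$. The invariance of $\sigma$ yields
$$
M_K(y)=\int_{G(n,k)}\theta^{k(q-1)}W_\xi(y)^{q-1}\,d\sigma(\xi),
\qquad
\|M_K\|_{t+\varepsilon}\lesssim\int_{G(n,k)}\theta^{kq-k-\varepsilon}\,d\sigma(\xi).
$$
The last integral is finite by \eqref{angle}, since $\varepsilon<kq$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
First we show that $M_K\approx1$ on $\partial K$. If $q<1$, then the lower bound follows from $v\lesssim1$, and the upper bound is Theorem~\ref{bounded}. If $q\geq1$, then the upper bound is clear. For the lower bound, the flats through $y\in\partial K$ that meet $\frac r2B^n$ have measure $\gtrsim1$, and $v\gtrsim1$ for each of them.

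By \eqref{Fdef}, the measures $F_{k,q}(K,\cdot)$ and $S(K,\cdot)$ are now comparable. Thus Theorem~\ref{Caff} (i) applies, and proves (i). In particular, $\nu_K$ is a homeomorphism from $\partial K$ to $S^{n-1}$ with H\"older continuous inverse $Dh_K$. The density of $S(K,\cdot)$ is
\begin{equation}\label{gformula}
g=\frac f{q\,M_K\circ Dh_K}.
\end{equation}

Next we verify \eqref{tail}, with $\beta$ as in (i).

\smallskip
\noindent{\em Case 1: $q\geq1$.} Here $v^{q-1}\lesssim1$, and \eqref{angle} and \eqref{C1beta} give \eqref{tail} with $\kappa=k\beta/(1+\beta)$.

\smallskip
\noindent{\em Case 2: $q<1$ and $\delta>0$.} Now \eqref{tailD} gives \eqref{tail} with $\kappa=\delta$.

\smallskip
\noindent{\em Case 3: $q<1$ and $\delta=0$.} Then $m\geq1$. Let $y\in\partial K$, $\nu=\nu_K(y)$, and let $x\in\Omega_s(y)$ be non-zero. As $Dh_K(\nu)=y$, we have
$$
|\langle x,\nu+e\rangle|\leq g_{s,y}(\nu+e)\lesssim s+\|e\|^{1+\beta}\qquad\mbox{for }\|e\|\leq\tfrac12.
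$$
Using this for $e=o$ and for $e=\frac12s^{1/(1+\beta)}x/\|x\|$, we get $D_s(y)\lesssim s^{\beta/(1+\beta)}$. Hence \eqref{tailD} gives \eqref{tail} with $\kappa=m\beta/(1+\beta)$.

\smallskip
By Lemma~\ref{Holder}, $M_K\circ Dh_K$ is H\"older continuous. Thus (ii) follows from \eqref{gformula} and Theorem~\ref{Caff} (ii).

For (iii), let $f\in C^{l+\alpha}$. We know that $g\in C^t$ for some small $t>0$. Assume that $g\in C^t$ for a non-integer $t<l+\alpha$. By Theorem~\ref{Caff} (iii), $\partial K$ is $C^{t+2}$ with positive curvature, and $Dh_K\in C^{t+1}$. Choose $\varepsilon$ strictly between $\frac12\min\{1,kq\}$ and $\min\{1,kq\}$ such that $t+\varepsilon$ is not an integer. Lemma~\ref{gain} and \eqref{gformula} show that $g\in C^{\min\{t+\varepsilon,\,l+\alpha\}}$. After finitely many steps we arrive at $g\in C^{l+\alpha}$, and Theorem~\ref{Caff} (iii) completes the proof. \hfill$\Box$

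\medskip

\noindent{\bf Proof of Theorem~\ref{criterion}.}
Since $k(1-q)/\beta<k$, it follows from \eqref{angle} and \eqref{C1beta} that
$$
\int_{\{\theta(y,\xi)\leq t\}}v(y,\xi)^{q-1}\,d\sigma(\xi)\lesssim t^{k(1-\frac{1-q}\beta)}\qquad\mbox{for }y\in\partial K\mbox{ and }t>0.
$$
By \eqref{C1beta}, $d(y,\xi)\leq s$ implies $\theta(y,\xi)\lesssim s^{\beta/(1+\beta)}$. Thus \eqref{tail} holds. Lemma~\ref{Holder} shows that $M_K$ is bounded and H\"older continuous on $\partial K$, and $M_K\gtrsim1$ because $q<1$. These are the only properties of $M_K$ for which the condition $q\geq q_*$ was used in the proof of Theorem~\ref{main}. \hfill$\Box$

\section{Proof of Theorem~\ref{example}}

Near $o$, the boundary of the example is the graph of a convex function that is homogeneous under a non-isotropic dilation. Wang \cite{Wan95} used functions of this type as counterexamples for the Monge--Amp\`ere equation with bounded right-hand side. Here the exponents have to be chosen so that the Gauss curvature and the weight blow up at the same rate.

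The assumption $0<q<q_*$ means that $q<1$ and $q(n-1)<2m$. In particular, $m\geq1$ and $\frac1{2-q}<\frac m{qk}$. We can therefore choose $a$ with
$$
\frac1{2-q}<a<\min\left\{\frac1{1+\beta},\frac m{qk}\right\}.
$$
We set
$$
b=\frac12-\frac{qka}{2m},\qquad\gamma=k\big((2-q)a-1\big)=2ka+2mb-(n-1).
$$
Then $0<b<\frac12<a<1$ and $\gamma>0$. We write the points of $\R^{n-1}$ as $x=(x',x'')\in\R^k\times\R^m$, and put $T_\lambda x=(\lambda^ax',\lambda^bx'')$ for $\lambda>0$.

We also fix a smooth even convex function $\chi$ on $\R$ with $\chi(\tau)=|\tau|$ for $|\tau|\geq\frac15$.

\begin{lemma}\label{profile}
There is a strictly convex $C^1$ function $u$ on $\R^{n-1}$ such that $u(T_\lambda x)=\lambda u(x)$ and $u(x)\approx\|x'\|^{1/a}+\|x''\|^{1/b}$, and such that $u$ is $C^\infty$ with positive definite Hessian on $\R^{n-1}\setminus\{o\}$.
\end{lemma}
\begin{proof}
Let $A=\|x'\|^{1/a}$ and $B=\|x''\|^{1/b}$. On the sets $U_1=\{x\neq o:B\leq2A\}$ and $U_2=\{x\neq o:A\leq2B\}$, respectively, we define
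$$
u_1=A+\varepsilon A^{1-2b}\|x''\|^2,\qquad u_2=B+\varepsilon B^{1-2a}\|x'\|^2.
$$
Both functions are smooth and have the required homogeneity. On the compact set $U_1\cap\{A=1\}$, the Hessian of $u_1$ has diagonal blocks $D^2_{x'}A+O(\varepsilon)$ and $2\varepsilon\,{\rm Id}$, and off-diagonal blocks $O(\varepsilon)$. Here $D^2_{x'}A$ is positive definite, because $a<1$. Thus for small $\varepsilon>0$, $D^2u_1$ is positive definite on this set, and by homogeneity on all of $U_1$. The same argument applies to $u_2$. For small $\varepsilon$, we also have $u_2>\frac32u_1$ where $B=2A$, and $u_1>\frac32u_2$ where $A=2B$.

The function
$$
\Phi(s,t)=\frac{s+t}2\left(1+\chi\Big(\frac{s-t}{s+t}\Big)\right),\qquad s,t>0,
$$
is smooth, convex and homogeneous of degree one. It equals $\max\{s,t\}$ if $s/t\notin(\frac23,\frac32)$. Hence its two partial derivatives are non-negative, and they never vanish simultaneously. Let $u=\Phi(u_1,u_2)$ on $U_1\cap U_2$, let $u=u_i$ on the rest of $U_i$, and let $u(o)=0$. Then $u$ is smooth off $o$. On $U_1\cap U_2$ we have
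$$
D^2u\geq\Phi_sD^2u_1+\Phi_tD^2u_2>0.
$$
Homogeneity gives $u\approx A+B$, and $\|Du\|\lesssim u^{1-a}$ near $o$. Thus $u$ is $C^1$. Its derivative is strictly increasing along every line, so $u$ is strictly convex.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{example}.}
Let $\Psi(s,t)=\frac12(s+t+\chi(s-t))$. This function is convex, has non-negative partial derivatives with sum $1$, and satisfies $0\leq\Psi(s,t)-\max\{s,t\}\leq\frac1{10}$. We define
$$
K=\big\{(x,t)\in\R^{n-1}\times\R:\ \Psi\big(u(x)-t,\ \|x\|^2+t^2-1\big)\leq0\big\}.
$$
The defining function is convex, and it is negative at $(o,\frac12)$. So $K$ is a convex body. It is contained in the epigraph of $u$, and agrees with this epigraph near the origin. The only other boundary point with $x=o$ is $(o,1)$, and $K$ agrees with $B^n$ near that point.

At the remaining boundary points, the defining function is smooth. Its Hessian is at least a convex combination of $D^2u\oplus0$ and $2\,{\rm Id}$. If the coefficient of $2\,{\rm Id}$ vanishes, then the tangent hyperplane is not vertical. In either case the Hessian is positive on the tangent hyperplane. Thus $\partial K\setminus\{o\}$ is $C^\infty$ with positive Gauss curvature $\mathcal K$.

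It follows from \eqref{Fdef} that $F_{k,q}(K,\cdot)$ is absolutely continuous, with density
\begin{equation}\label{fexample}
f(\nu_K(y))=\frac{q\,M_K(y)}{\mathcal K(y)}\qquad\mbox{for }y\in\partial K\setminus\{o\}.
\end{equation}
Outside any neighbourhood of $o$, we have $\mathcal K\approx1$. There we also have $M_K\approx1$, by \eqref{angle} and Lemma~\ref{sector} with $\psi(t)=Ct$.

Now let $y=(x_0,\lambda)$, where $\lambda=u(x_0)>0$ is small. By homogeneity,
\begin{equation}\label{curv}
\mathcal K(y)\approx\det D^2u(x_0)\approx\lambda^{n-1-2ka-2mb}=\lambda^{-\gamma}.
\end{equation}
We prove that
\begin{equation}\label{Mexample}
M_K(y)\approx\lambda^{-\gamma}.
\end{equation}

For the upper bound, we claim that if $\|x\|\leq1$, then
\begin{equation}\label{remainder}
u(x_0+x)-u(x_0)-\langle Du(x_0),x\rangle\lesssim\min\big\{\lambda^{1-2a}\|x\|^2,\ \|x\|^{1/a}\big\}.
\end{equation}
The first term of the minimum is the smaller one exactly when $\|x\|\leq\lambda^a$. If $\|x\|\leq c\lambda^a$ for a small constant $c$, then $\|T_\lambda^{-1}x\|\leq c$, and $T_\lambda^{-1}(x_0+x)$ stays in a fixed compact set avoiding $o$. In this case \eqref{remainder} follows by rescaling Taylor's formula. If $\|x\|\geq c\lambda^a$, then both $u(x_0+x)$ and $\|Du(x_0)\|\,\|x\|$ are $\lesssim\|x\|^{1/a}$. This proves \eqref{remainder}. As $u$ is convex and $\frac1a>1+\beta$, it also shows that $\partial K$ is $C^{1,\beta}$.

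By \eqref{remainder}, condition \eqref{psi} holds at $y$ with a fixed $t_0$ and $\psi(t)=C\min\{\lambda^{1-2a}t,\,t^{1/a-1}\}$. Writing $\theta=\theta(y,\xi)$, we deduce from Lemma~\ref{sector} that
$$
v(y,\xi)\gtrsim\max\big\{\lambda^{2a-1}\theta,\ \theta^{a/(1-a)}\big\}^k.
$$
We use the first term if $\theta\leq\lambda^{1-a}$, and the second one otherwise. Summing over dyadic ranges of $\theta$ by means of \eqref{angle}, we obtain
$$
M_K(y)\lesssim\lambda^{-k(1-q)(2a-1)}\big(\lambda^{1-a}\big)^{kq}+\big(\lambda^{1-a}\big)^{k-\frac{k(1-q)a}{1-a}}=2\lambda^{-\gamma}.
$$
The two dyadic sums converge because $kq>0$ and $\gamma>0$, respectively.

For the lower bound, consider the subspaces
$$
\xi=\{(z,Lz,\langle p,z\rangle):\ z\in\R^k\},
$$
where $L:\R^k\to\R^m$ is linear with $\|L\|\leq1$, and $p\in\R^k$ with $\|p\|\leq\lambda^{1-a}$. In the chart $(L,p)$, the measure $\sigma$ has a continuous positive density. Hence these subspaces form a set of measure $\gtrsim\lambda^{k(1-a)}$. If $y+(z,Lz,\langle p,z\rangle)\in K$, then
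$$
\|x_0'+z\|^{1/a}\lesssim\lambda+\lambda^{1-a}\|z\|.
$$
Since $\|x_0'\|\lesssim\lambda^a$ and $a<1$, this forces $\|z\|\lesssim\lambda^a$. Thus $v(y,\xi)\lesssim\lambda^{ka}$ for each of these subspaces, and
$$
M_K(y)\gtrsim\lambda^{k(1-a)}\lambda^{-ka(1-q)}=\lambda^{-\gamma}.
$$
This proves \eqref{Mexample}.

Finally, \eqref{fexample}, \eqref{curv} and \eqref{Mexample} show that $f\approx1$, while $\mathcal K(y)$ and $M_K(y)$ tend to infinity as $y\to o$. \hfill$\Box$

\end{document}
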